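# The bilinear fermionic identities for KP and BKP by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Ji and Yang proved that a lifting operator $l$ of a KP tau-function satisfies $(l_u^*-l_v)\Psi(u,v)=\Psi^*(u)\Psi(v)$, and they proved an analogue for BKP. We give short proofs of both theorems. The KP identity is an equation between two linear maps on $W\oplus H_-$, where $W$ is the point of the Sato Grassmannian. Its restrictions to the two summands are the two basic properties of $l$, so we also obtain a converse. For BKP, the same check on two subspaces leaves only an alternating form on a line, which is zero.

## 1. Introduction

### Previous work

Chen and Guo [CG] used a lifting operator to compute the fermionic two-point function in the Gromov–Witten theory of $\mathbb P[r]$. Guo, Ji and Yang [GJY, Theorems 1.1 and 1.3] then proved the general identities

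$$(l_u^*-l_v)\,\Psi(u,v)=\Psi^*(u)\,\Psi(v), \tag{KP}$$

$$(\tilde l_u+\tilde l_v)\,\Psi^B(u,v)=\Psi^B(u)\tilde\Psi^B(v)-\Psi^B(v)\tilde\Psi^B(u). \tag{BKP}$$

These hold for every tau-function $|V\rangle$ in the big cell and every lifting operator $l$ of it. All definitions are recalled below. The resulting formula for the generalized Kontsevich model is used in [GJYZ].

The proofs in [GJY] are the only proofs of the general statements that we know. Their proof of (KP) has five steps:

1. Quantize $l$ to an operator $\hat l\in W_{1+\infty}$, and compute its commutators with the fermionic fields.
2. Invoke a result of Fukuma, Kawai and Nakayama [FKN, Lemma 3.2] to get $\hat l|V\rangle=c_l|V\rangle$.
3. Compute $\langle0|\hat l$.
4. Expand a four-fermion correlator by the Baker–Campbell–Hausdorff formula and Wick's theorem.
5. Compute $c_l$, and check that it cancels one of the Wick terms.

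Their proof of (BKP) is parallel, with the conclusion of step 2 taken as the hypothesis.

### What is new

- **A proof of (KP) that uses none of the five steps.** It uses only the decomposition $H=W\oplus H_-$ that defines the big cell. The same lines determine exactly which operators satisfy (KP) (Theorem 1).
- **A proof of (BKP) without Wick's theorem, four-fermion correlators, or steps 3 and 5** (Theorem 2). Here the hypothesis is stated in Fock space, so we first translate it using one commutator formula.

We take from [GJY] only the definitions, including the standard parametrization $|V\rangle=e^A|0\rangle$ of the big cell. No outside result is used in the proofs.

The ideas have classical sources. Commuting an operator with a projection is a familiar way to prove the Christoffel–Darboux formula [Si]. For Christoffel–Darboux formulas for KP correlators see [ACEH], and for the related quadratic equations in affine coordinates see [T, §2.2]. The description of a spinor by its annihilator goes back to Cartan; for BKP see [HB, Chapter 7] and [JWY].

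## 2. Notation

Put
$$H=\mathbb C((z^{-1})),\qquad H_-=z^{-1}\mathbb C[[z^{-1}]],\qquad D=z\partial_z .$$
For $f=\sum_k f_kz^k\in H$, put $\operatorname{Res}f=f_{-1}$.

An *operator of degree at most $d$* is a linear map $l:H\to H$ that acts term by term and satisfies $lz^k=O(z^{k+d})$ for all $k\in\mathbb Z$. An *operator* is such a map for some $d$. This includes all of $w_{1+\infty}=\operatorname{span}\{z^k\partial_z^m\}$, and also infinite-order operators such as $e^{\hbar D}z$.

The adjoint $l^*$ is defined by $\operatorname{Res}(f\cdot l^*g)=\operatorname{Res}(lf\cdot g)$. Integration by parts gives $(z^k\partial_z^m)^*=(-\partial_z)^mz^k$, as in [GJY].

All two-variable series below lie in $\mathbb C((v^{-1}))((u^{-1}))$. Operators in $u$ or $v$ act on them coefficientwise, and residues against elements of $H$ are finite sums.

## 3. The KP identity

### Definitions

The charged fermions $\psi_r,\psi_r^*$, $r\in\mathbb Z+\frac12$, satisfy $[\psi_r,\psi_s^*]_+=\delta_{rs}$, and all their other anticommutators vanish. For $r>0$, the creators $\psi_r,\psi^*_{-r}$ kill $\langle0|$, and the annihilators $\psi_{-r},\psi_r^*$ kill $|0\rangle$. Also $\langle0|0\rangle=1$. The fields are
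$$\psi(z)=\sum_{k\in\mathbb Z}\psi_{k+1/2}\,z^k,\qquad \psi^*(z)=\sum_{k\in\mathbb Z}\psi^*_{k+1/2}\,z^{-k-1}.$$

A point of the big cell is a subspace $W$ with $H=W\oplus H_-$. It has a unique basis of the form
$$w_k=z^k+\sum_{i\ge0}b_{k,i}z^{-i-1},\qquad k\ge0 .$$
Its tau-function, normalized by $\langle0|V\rangle=1$, is
$$|V\rangle=e^A|0\rangle,\qquad A=\sum_{k,i\ge0}b_{k,i}\,\psi^*_{-i-1/2}\psi_{k+1/2}.$$
(In [GJY] the basis is multiplied by $z^{1/2}$ and $l$ is conjugated accordingly. We omit this factor.) The one-point and two-point functions are
$$\Psi(v)=\langle0|\psi^*_{1/2}\psi(v)|V\rangle,\quad 
\Psi^*(u)=\langle0|\psi_{-1/2}\psi^*(u)|V\rangle,\quad
\Psi(u,v)=\langle0|\psi^*(u)\psi(v)|V\rangle .$$

A *lifting operator* is an $l\in w_{1+\infty}$ with two properties:

- It generates a basis $\varphi_k=z^k+O(z^{k-1})$ of $W$, in the sense that $l^k\varphi_0=a_k\varphi_k$ with $a_k\ne0$.
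- Its homogeneous part of degree one is $p(D)z$ with $p(0)=1$.

### The theorem

**Theorem 1.** *An operator $l$ satisfies* (KP) *if and only if*

**(a)** $lW\subset W$, *and*

**(b)** $lh-\operatorname{Res}h\in H_-$ *for all $h\in H_-$.*

*Every lifting operator satisfies* (a) *and* (b), *and hence* (KP).

**Proof.** The covector $\langle0|\psi^*(u)\psi(v)$ kills any product of more than two creators. So only the terms $1+A$ of $e^A$ contribute to $\Psi(u,v)$, and they give
$$\Psi(u,v)=\sum_{k\ge0}u^{-k-1}v^k+\sum_{k,i\ge0}b_{k,i}u^{-k-1}v^{-i-1}=\sum_{k\ge0}u^{-k-1}w_k(v). \tag{1}$$
Since $\psi^*_{1/2}=\operatorname{Res}\psi^*(z)$, $\psi_{-1/2}=\operatorname{Res}\psi(z)$ and $[\psi_{-1/2},\psi^*(u)]_+=1$, we also have
$$\Psi(v)=w_0(v),\qquad \Psi^*(u)=1-\operatorname{Res}_v\Psi(u,v). \tag{2}$$

Let $P$ be the projection of $H$ onto $W$ along $H_-$, so that $Pf=\sum_{k\ge0}f_kw_k$. By (1),
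$$\operatorname{Res}_u f(u)\Psi(u,v)=(Pf)(v).$$
Multiply (KP) by $f(u)$ and take $\operatorname{Res}_u$. Using (2) and $w_0=P1$, we find that (KP) is equivalent to
$$Plf-lPf=\operatorname{Res}(f-Pf)\cdot P1\qquad\text{for all }f\in H. \tag{3}$$
This equation is linear in $f$, and $H=W\oplus H_-$.

- For $f\in W$ we have $Pf=f$, so (3) reads $Plf=lf$. This is (a).
- For $f\in H_-$ we have $Pf=0$, so (3) reads $P(lf-\operatorname{Res}f)=0$. This is (b).

Finally, let $l$ be a lifting operator. Then $l\varphi_k$ is a nonzero multiple of $\varphi_{k+1}$, which gives (a). Write the top homogeneous part of $l$ as $z^dq(D)$, and choose $k\ge0$ with $q(k)\ne0$. Then $l\varphi_k$ has degree $k+d$, so $d=1$. Hence $lz^{-1}=p(0)+O(z^{-1})$, and $lz^{-j}\in H_-$ for $j\ge2$. As $p(0)=1$, this gives (b). ∎

## 4. The BKP identity

### Definitions

The neutral fermions $\phi_i$, $i\in\mathbb Z$, satisfy $[\phi_i,\phi_j]_+=(-1)^i\delta_{i+j,0}$. For $i>0$ we have $\langle0|\phi_i=0$ and $\phi_{-i}|0\rangle=0$. Put $\phi(z)=\sum_i\phi_iz^i$. A tau-function in the big cell, normalized by $\langle0|V\rangle=1$, is
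$$|V\rangle=e^A|0\rangle,\qquad A=\sum_{n,m\ge0}a_{n,m}\phi_m\phi_n,\qquad a_{n,m}=-a_{m,n}.$$
Its one-point and two-point functions are
$$\Psi^B(z)=\langle0|\phi_0\phi(z)|V\rangle,\quad
\tilde\Psi^B(z)=\langle0|\phi_{-1}\phi(z)|V\rangle,\quad
\Psi^B(u,v)=\langle0|\phi(u)\phi(v)|V\rangle .$$

Let $(f,g)$ be the constant term of $f(-z)g(z)$. This is a nondegenerate symmetric form on $H$. Let $\iota(l)$ be the adjoint of $l$ for this form. Then $\iota(z^kD^m)=(-D)^m(-z)^k$, so $\iota$ is the involution of [GJY]. The anti-symmetrization and the quantization of $l$ are
$$\tilde l=\tfrac12\bigl(l-\iota(l)\bigr),\qquad 
\hat l^B=\tfrac12\sum_{i,j}(z^i,lz^j)\,{:}\phi_i\phi_j{:}\,,$$
where ${:}\phi_i\phi_j{:}=\phi_i\phi_j-\langle0|\phi_i\phi_j|0\rangle$. By construction $\tilde l$ is skew: $(\tilde lf,g)=-(f,\tilde lg)$.

A *lifting operator of type B* is an $l$ of degree at most one such that $|V\rangle$ is an eigenvector of $\hat l^B$, normalized so that the coefficient of $z$ is one. The relevant coefficient is
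$$\kappa=\text{the constant term of }\tilde l\,z^{-1}$$
(see Section 5). We allow any value of $\kappa$.

The infinite sums below are well defined. If $\phi_i$ has weight $i$, the Fock space is the product of its weight spaces. Each Fock space operator we use has weights bounded below, and $A$ has only positive weights.

### The theorem

**Theorem 2.** *Let $l$ have degree at most one, and let $|V\rangle$ be an eigenvector of $\hat l^B$. Then*
$$(\tilde l_u+\tilde l_v)\Psi^B(u,v)=\kappa\,\bigl(\Psi^B(u)\tilde\Psi^B(v)-\Psi^B(v)\tilde\Psi^B(u)\bigr). \tag{4}$$
*For $\kappa=1$ this is* (BKP).

**Proof.** *Step 1: translating the hypotheses.* For $f\in H$ put $\phi[f]=\sum_i(f,z^i)\phi_i$, and let
$$W=\{f\in H:\ \phi[f]\,|V\rangle=0\}.$$
The anticommutation relations give $[\phi_i,\phi[f]]_+=f_i$, and therefore $[\phi_i\phi_j,\phi[f]]=f_j\phi_i-f_i\phi_j$. Summing over $i,j$ gives
$$[\hat l^B,\phi[f]]=\phi[\tilde lf],\qquad [A,\phi[f]]=\phi[Nf],\qquad\text{where } Nf=2\sum_{n,m\ge0}a_{n,m}f_n(-z)^{-m}.$$
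Applying the first equation to the eigenvector $|V\rangle$ shows that
$$\tilde l\,W\subset W. \tag{5}$$
The map $N$ sends $H$ into $\mathbb C+H_-$, sends $\mathbb C$ into $H_-$, and kills $H_-$. So $N^3=0$, and the second equation gives $\phi[e^Nf]\,e^A=e^A\phi[f]$. For $k\ge1$ we have $\phi[z^k]|0\rangle=0$, so $W$ contains $e^Nz^k\in z^k+\mathbb C+H_-$. Hence
$$H=W+\mathbb C+H_-. \tag{6}$$

*Step 2: checking on $W$ and on $H_-$.* Put $B(f,g)=\langle0|\phi[f]\phi[g]|V\rangle$. Directly from the definitions,
$$B(f,g)+B(g,f)=(f,g),\qquad B(H_-,H)=0,\qquad B(H,W)=0. \tag{7}$$
Pair (4) with $f(u)$ and $g(v)$ using the form $(\ ,\ )$. Since $\tilde l$ is skew, $\phi_0=\phi[1]$ and $\phi_{-1}=-\phi[z]$, equation (4) is equivalent to the vanishing of the bilinear form
$$E(f,g)=B(\tilde lf,g)+B(f,\tilde lg)-\kappa B(1,f)B(z,g)+\kappa B(z,f)B(1,g).$$

- The form $E$ is alternating, because $E(f,f)=(\tilde lf,f)=0$ by (7).
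- If $g\in W$, all four terms vanish by (5) and (7).
- If $f\in H_-$, then $\tilde lf\in\kappa f_{-1}+H_-$, because $\tilde l$ has degree at most one. Also $B(1,f)=0$ and $B(z,f)=-f_{-1}$ by (7). So the two middle terms vanish, and the outer terms $\pm\kappa f_{-1}B(1,g)$ cancel.

Thus $E$ descends to an alternating form on $H/(W+H_-)$. By (6) this space has dimension at most one, so $E=0$. ∎

## 5. Two conventions in the original statements

We have made explicit two points that are implicit in [GJY]. Neither excludes any case in which the identities hold.

**The constants $a_k$ are nonzero.** Definition 4.1 of [GJY] does not say this. However, that paper describes $l$ as generating the basis, and it deduces $lW\subset W$ from the definition.

The condition cannot simply be dropped. For $W=\mathbb C[z]$, the operator $l=(1-D)z+z^{-2}D$ kills $\varphi_0=1$. But it sends $z$ to $-z^2+z^{-1}\notin W$, so (KP) fails by Theorem 1. Since Theorem 1 is an equivalence, it covers every operator for which (KP) is true.

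**The type B normalization is $\kappa=1$.** Definition 4.7 of [GJY] asks that the coefficient of $z$ in $l$ be one, as in the KP case. If the degree-one part of $l$ is $p(D)z$, then that of $\tilde l$ is $\frac12\bigl(p(D)+p(1-D)\bigr)z$, and so
$$\kappa=\tfrac12\bigl(p(0)+p(1)\bigr).$$
Thus $p(0)=1$ gives $\kappa=1$ whenever $l=\tilde l$ or $p$ is constant.

In general the normalization must be imposed on $\tilde l$. For example, take $|V\rangle=|0\rangle$ and $l=(1+D)z$. Then $\hat l^B|0\rangle=0$ and $\tilde l=\frac32z$, and the two sides of (BKP) are $\frac34(u-v)$ and $\frac12(u-v)$.

The right side of (BKP) is never zero, since its coefficient of $u^1v^0$ is $\frac12$. So under the hypotheses of Theorem 2, (BKP) holds exactly when $\kappa=1$.
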